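\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Thermodynamics of Non-Thermal One-Dimensional Bose Gases from a Single Density Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one \textit{in situ} density profile determines the complete local state of a trapped one-dimensional Bose gas. The gas has to be stationary, but it need not be thermal. Within generalized hydrodynamics, and for every repulsive coupling, we prove that the profile outside a given point fixes the rapidity distribution, the entropy per particle and the local pair correlation at that point. The error of the pair correlation is linear in the error of the data. The entropy is stable if the slope of the occupation function is bounded, and it is unstable in general. We give a reconstruction that converges geometrically from any initial guess. Yang-Yang thermometry is a special case, and a stationary gas with a Yang-Yang profile is necessarily thermal.
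\end{abstract}

\maketitle

One-dimensional (1D) Bose gases are among the few strongly correlated systems whose thermodynamics is known exactly \cite{LL,YY}. The integrability behind this solution also suppresses thermalization \cite{Kinoshita}. A trapped cloud can therefore remain stationary for a long time without being in a Gibbs state \cite{Johnson}, and strongly non-thermal states are now prepared on purpose \cite{Zeng}. The local state of such a cloud is specified by a whole function, the rapidity distribution, instead of a temperature and a chemical potential.

\textit{In situ} density profiles have been compared with the Yang-Yang (YY) theory in several experiments \cite{Amerongen,Vogler,Salces}. Vogler \textit{et al.} \cite{Vogler} did so in the strongly correlated regime. They fitted a temperature, integrated the profile to a pressure \cite{Ho}, and obtained the entropy and the pair correlation $g^{(2)}(0)$ from difference quotients between two clouds. This analysis presupposes thermal equilibrium. It also amplifies errors, and their $g^{(2)}(0)$ came out 50\% below the prediction. Methods that avoid the thermal assumption rely on dynamics, such as the expansion of the cloud \cite{Wilson,Malvania} or of a slice \cite{Dubois24}, or a measurement of the dynamical structure factor \cite{DeNardis}. Closest to our work, Dubois \textit{et al.} \cite{Dubois25} proposed to read the rapidity distribution recursively from the profile of an expanding edge. They tested this numerically, found it too sensitive to noise in the tail, and used a three-parameter ansatz for their data. For free particles the static profile is sufficient, by Eddington's inversion \cite{Eddington}. To our knowledge, no such result has been available for the interacting Bose gas.

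We set $\hbar=2m=k_B=1$ and $c=mg_{\mathrm{1D}}/\hbar^2>0$, so that the interaction parameter is $\gamma=c/n$ at line density $n$. Our starting point is generalized hydrodynamics on the Euler scale \cite{CDY,BCDF,DY}, which extends the local density approximation to non-thermal states. The local state is an occupation $0\le\vartheta(k,x)\le1$ of the rapidities $k$. Let $K(k)=c/[\pi(c^2+k^2)]$, and let $Kf$ denote convolution in $k$. The dressing of a function $h$ with a weight $0\le\theta\le1$ is defined by
\begin{equation}
h^\theta=h+K(\theta h^\theta).
\label{eq:dress}
\end{equation}
If $\int\theta\,dk\le\nu$, then $K\theta\le(2/\pi)\arctan(\nu/2c)<1$. The iteration of eq.~(\ref{eq:dress}) therefore converges, preserves positivity and is bounded in the supremum norm (see also \cite{HD}). With $a=1^\vartheta$ and $b=k^\vartheta$, the rapidity distribution is $\rho=\vartheta a/2\pi$, the effective velocity is $v=2b/a$, and $n=\int\rho\,dk$. The entropy density \cite{YY} and the pair density $G=n^2g^{(2)}(0)$ \cite{Kormos,Pozsgay} are
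\begin{equation}
s=\int a\,\sigma(\vartheta)\frac{dk}{2\pi},\qquad
G=\frac1c\int k(2k-v)\rho\,dk,
\label{eq:obs}
\end{equation}
where $\sigma(z)=-z\ln z-(1-z)\ln(1-z)$.

Here, we prove that a single stationary profile determines all these quantities, at every $c>0$ and without reference to a temperature. We reduce the nonlinear inverse problem to the Abel equation of the free gas, with a remainder that involves only points farther out in the trap. This gives uniqueness, error bounds and a convergent reconstruction. The coupling and the trap are assumed to be known.

We consider one flank $x>x_0$ of a $C^1$ trap on which $V'>0$ and $V\to\infty$, and we use $U=V(x)>U_0=V(x_0)$ as the coordinate. A state is called stationary if
\begin{equation}
\partial_U(v\rho)=\partial_k\rho
\label{eq:stat}
\end{equation}
holds in the weak sense \cite{DY}, if $\int(1+|k|)\vartheta\,dk$ is bounded in $U$, and if the pressure
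\begin{equation}
P(U)=\int_U^\infty n(U')\,dU'
\end{equation}
is finite at $U_0$. We call a Borel function $0\le F(E)\le1$ admissible if $\int(1+|E|^{1/2})F\,dE<\infty$, and we write $\Phi(E)=\int_E^\infty F$. The stationary states are exactly those of the form
\begin{equation}
\vartheta=F(\varepsilon),\quad \varphi=\Phi(\varepsilon),\quad \varepsilon=k^2+U-K\varphi
\label{eq:gyy}
\end{equation}
with admissible $F$. Values of $F$ below the lowest energy that occurs are irrelevant and may be set to zero. For $F=1/(1+\exp[(E-\mu)/T])$, eq.~(\ref{eq:gyy}) is the YY equation. Non-thermal stationary states are known in an equivalent form based on generalized entropies (see \cite{Dubois25}, where they are credited to V.~Bulchandani). The classification is the analogue of Jeans' theorem \cite{Jeans}. We include a proof because we need it for arbitrary measurable $F$.

To state the results, fix an admissible envelope $\bar F$ and let $\mathcal F$ be the convex set of all $F$ with $0\le F\le\bar F$. Any two stationary states belong to a common set of this kind. Constants $C$ depend only on $c$, $\bar F$ and $U_0$. For test functions of $k$ we use the norms
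\[
\|h\|_m=\sup|h|+\sum_{j=1}^m\int|h^{(j)}|\,dk .
\]
Take $F_1,F_2\in\mathcal F$ and a point $U\ge U_0$. Write $\Delta X=X_1-X_2$ for any quantity $X$, and put
\[
\delta=\sup_{U'\ge U}|\Delta P(U')| .
\]
Then the following statements hold.

(i) If the two density profiles agree for $U'\ge U$, then the two states agree for $U'\ge U$.

(ii) At the point $U$, with $\lambda_h=h^{\vartheta_2}(0)/a_2(0)$,
\begin{gather}
\Big|\int h\,\Delta\rho\,dk-\lambda_h\Delta n\Big|\le C\|h\|_3\,\delta,
\label{eq:rho}\\
|\Delta G|\le\frac{2P_2}{c^2}\,|\Delta n|+C\delta .
\label{eq:G}
\end{gather}
Here $|\lambda_h|\le\sup|h|$. No regularity of $F_1$ or $F_2$ is required.

(iii) If $F_1$ and $F_2$ have Lipschitz constant at most $L$, then at the point $U$
\begin{equation}
\sup_k|\Delta\vartheta|\le C_L\,\delta^{2/5},\qquad |\Delta s|\le C_L\,\delta^{1/4}.
\label{eq:holder}
\end{equation}
The exponent $2/5$ is optimal. Without a regularity assumption, $s$ is not a continuous function of the pressure profile.

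(iv) Given a measured pressure with uniform error at most $\delta_*$, an iteration described below approaches the true pressure geometrically, from any starting point in $\mathcal F$, until the error is of order $\delta_*$.

Eq.~(\ref{eq:G}) shows why no difference quotient is needed. Noise at the pixel $U$ enters with the explicit factor $2P_2/c^2$, and noise in the wing enters only through its integral.

We begin with eq.~(\ref{eq:gyy}) for $F\in\mathcal F$. Let $\bar\Phi(E)=\int_E^\infty\bar F$ and $M=\bar\Phi(-\infty)$. Every solution obeys $0\le K\varphi\le M$, and hence
\[
\int\varphi\,dk\le\int\bar\Phi(k^2+U-M)\,dk\equiv2\pi\bar P(U).
\]
The function $\bar P$ is finite and decreases to zero. Iteration from $\varphi=0$ is increasing and bounded, so a solution exists.

Consider two solutions at the same $U$, belonging to $F_1$ and $F_2$. Put $D=\Phi_1-\Phi_2$ and $\varepsilon_\tau=\tau\varepsilon_1+(1-\tau)\varepsilon_2$. Adding and subtracting $\Phi_2(\varepsilon_1)$ gives the exact identity
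\begin{equation}
\Delta\varphi=D(\varepsilon_1)+\theta\,K\Delta\varphi,\qquad
\theta=\int_0^1F_2(\varepsilon_\tau)\,d\tau .
\label{eq:secant}
\end{equation}
Let $k_1=2\pi\bar P\sup|K'|$. Then $|\varepsilon_\tau'-2k|\le k_1$, so $|\varepsilon_\tau'|\ge2k_0$ for $|k|\ge k_0+k_1/2$. A change of variables in this region gives $\int\bar F(\varepsilon_\tau)dk\le k_1+2k_0+\bar\Phi(U-M)/k_0$. Optimizing $k_0$, we find
\begin{equation}
\int\theta\,dk\le\nu(U)\equiv k_1+\sqrt{8\bar\Phi(U-M)} .
\label{eq:nu}
\end{equation}
The same bound holds for $\vartheta_1$ and $\vartheta_2$, and $\nu$ decreases to zero. All dressings are thus uniformly bounded. Multiplying eq.~(\ref{eq:secant}) by $h^\theta$ and integrating, we obtain for bounded $h$
\begin{equation}
\int h\,\Delta\varphi\,dk=\int h^\theta D(\varepsilon_1)\,dk .
\label{eq:pair}
\end{equation}
The unknown $D$ is evaluated only at $\varepsilon_1$, which is why no smoothness of $F$ will be needed.

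For $D=0$, eq.~(\ref{eq:pair}) shows that the solution of eq.~(\ref{eq:gyy}) is unique, and therefore even in $k$. The same subtraction for one $F$ and two points $U<U'$ gives $\varepsilon(k,U')-\varepsilon(k,U)=(U'-U)1^\theta$, with a weight that again obeys eq.~(\ref{eq:nu}). Hence
\begin{equation}
U'-U\le\varepsilon(k,U')-\varepsilon(k,U)\le C(U'-U).
\label{eq:lip}
\end{equation}
Since $\varepsilon$ is also analytic in $k$, we may differentiate eq.~(\ref{eq:gyy}) almost everywhere. Comparison with eq.~(\ref{eq:dress}) yields
\begin{equation}
\begin{aligned}
\partial_k\varepsilon&=2b,&\partial_k\varphi&=-2\vartheta b=-2\pi v\rho,\\
\partial_U\varepsilon&=a,&\partial_U\varphi&=-\vartheta a=-2\pi\rho .
\end{aligned}
\label{eq:diff}
\end{equation}
This implies eq.~(\ref{eq:stat}) and $\int\varphi\,dk=2\pi P$. On odd functions $K$ acts with the kernel $K(k-q)-K(k+q)$, which is nonnegative for $k,q\ge0$. Thus $b/k\ge1$, and eq.~(\ref{eq:diff}) gives $\int|k|\vartheta\,dk\le M$ and $\int k^2\vartheta\,dk\le\pi P$. Every admissible $F$ therefore defines a stationary state.

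Conversely, take a stationary state and define $\varphi=2\pi\int_U^\infty\rho\,dU'$ and $\varepsilon=k^2+U-K\varphi$. By eq.~(\ref{eq:stat}), $\partial_k\varphi+2\pi v\rho$ is independent of $U$. It vanishes, because $|v|\le2|k|+\mathrm{const}$ and both $P$ and $n$ tend to zero along a sequence $U\to\infty$. So eq.~(\ref{eq:diff}) holds again, $\varphi$ is bounded and locally Lipschitz, and $d\varphi=-\vartheta\,d\varepsilon$. As $a\ge1$, we can use $(k,E=\varepsilon)$ as coordinates on the region $E>\varepsilon(k,U_0)$. In these coordinates $\partial_k\varphi=0$. The velocity is strictly increasing in $k$ \cite{velocity}, so $b$ changes sign only once and the sections $\{k:\varepsilon(k,U_0)<E\}$ are intervals. Therefore $\varphi$ is a function $\Phi(E)$ alone, with $-\Phi'=\vartheta$ and $\Phi(\infty)=0$. Finally, $\varepsilon\le k^2+U$ gives $\int\Phi(k^2+U)dk\le2\pi P$, so $F=-\Phi'$, extended by zero to lower energies, is admissible. This completes the classification.

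We now turn to the inverse problem. Let $e(U)=\varepsilon_1(0,U)$, and replace $k$ by the variable $\kappa=\mathrm{sgn}(k)\sqrt{\varepsilon_1-e}$, for which $dk/d\kappa=\kappa/b_1$. With $\chi=K\varphi_1$, Taylor's formula gives
\begin{align*}
b_1/k&=1-\tfrac12\int_0^1\chi''(\tau k)\,d\tau,\\
\kappa^2/k^2&=1-\int_0^1(1-\tau)\chi''(\tau k)\,d\tau .
\end{align*}
Both ratios are at least one, since $b_1/k\ge1$ and $\kappa^2=\int_0^k2b_1$. The elementary properties of our norms \cite{norms} then imply
\begin{equation}
\begin{gathered}
\|\kappa/b_1-1\|_2+\|k/b_1-1\|_2\le C\bar P(U),\\
\|h^\theta-h\|_3\le C\nu(U)\sup|h| .
\end{gathered}
\label{eq:small}
\end{equation}
For even $h$, let $H(t)$ be the function $h^\theta\kappa/b_1$ expressed through $t=\kappa^2$. The right-hand side of eq.~(\ref{eq:pair}) becomes $\int_0^\infty H(t)D(e+t)t^{-1/2}dt$. We compare it with the Abel transform of the free gas,
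\begin{equation}
Y(E)=\int_0^\infty D(E+u)\frac{du}{\sqrt u},\qquad y(U)=\frac{Y(e(U))}{2\pi}.
\label{eq:Y}
\end{equation}
The function $y$ is bounded because $|D|\le\bar\Phi$. A truncated Abel integral is an average of complete ones:
\[
\int_t^\infty D(e+u)\frac{du}{\sqrt u}=\int_0^1\frac{Y(e+t/z)\,dz}{\pi\sqrt{z(1-z)}} .
\]
To check this, put $\xi=t/z$, insert eq.~(\ref{eq:Y}) and use $\int_t^u\xi^{-1}[(\xi-t)(u-\xi)]^{-1/2}d\xi=\pi/\sqrt{tu}$. Writing $H(t)=H(0)+\int_0^tH'$, we arrive at
\begin{multline}
\int h\,\Delta\varphi\,dk=H(0)\,Y(e)\\
+\int_0^\infty dt\,H'(t)\int_0^1\frac{Y(e+t/z)\,dz}{\pi\sqrt{z(1-z)}} .
\label{eq:volterra}
\end{multline}
The inner integral is an average with total weight one. By eq.~(\ref{eq:lip}), it involves $y$ only at points $U'\ge U+t/C$. This is a nonlinear version of the classical reduction of Abel equations to Volterra equations \cite{GV}.

For $h=1$ the left-hand side of eq.~(\ref{eq:volterra}) is $2\pi\Delta P$. The coefficient $\alpha(U)=H(0)=1^\theta(0)/\sqrt{b_1'(0)}$ lies in $[1/A,A]$, where $A\ge1$ depends only on $c$, $\bar F$ and $U_0$. Eq.~(\ref{eq:small}) and $|k|\le|\kappa|$ give
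\[
\int_0^\infty|H'|\,dt\le C(\bar P+\nu),\qquad\int_0^{t_0}|H'|\,dt\le C\sqrt{t_0}.
\]
Put $\eta=1/(10A^5)$. Choose $U_*$ such that the first bound is at most $\eta$ for $U\ge U_*-c^2$, and choose $t_0$ such that the second is at most $\eta/2$. Introduce the nonincreasing weight and the norm
\[
W(U)=\exp[\Gamma\max(U_*-U,0)],\quad\|f\|_U=\sup_{U'\ge U}\frac{|f(U')|}{W(U')} .
\]
For $U<U_*-c^2$, the part $t>t_0$ of eq.~(\ref{eq:volterra}) samples points where $W(U')/W(U)\le\exp[-\Gamma\min(t_0/C,c^2)]$. For large $\Gamma$ this part therefore contributes at most $\frac12\eta W(U)\|y\|_U$ to $\Delta P$. We conclude that for all $U\ge U_0$ and all $F_1,F_2\in\mathcal F$
\begin{equation}
|\Delta P(U)-\alpha(U)y(U)|\le\eta\,W(U)\,\|y\|_U .
\label{eq:key}
\end{equation}
Since $\eta\le1/(2A)$, it follows that
\begin{equation}
\frac{1}{2A}\|y\|_U\le\|\Delta P\|_U\le2A\|y\|_U .
\label{eq:equiv}
\end{equation}
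The interacting inverse problem is thus as well conditioned as the free one, up to a constant.

The weight lies between $1$ and $W(U_0)$, so $|Y(E)|\le C\delta$ for all $E\ge e(U)$. Inserting this into eq.~(\ref{eq:volterra}) gives
\begin{equation}
\Big|\int h\,\Delta\varphi\,dk\Big|\le C\|h\|_1\,\delta ,
\label{eq:phi}
\end{equation}
where the odd part of $h$ does not contribute. If the profiles agree beyond $U$, then $\delta=0$, and $\varphi_1=\varphi_2$ for all $U'\ge U$. By eq.~(\ref{eq:diff}) the occupations agree as well, which proves (i).

To obtain (ii) we must pass from $\varphi$ to $\rho$ without differentiating in $U$. From $2\pi\rho=\vartheta a$ and $a=1+2\pi K\rho$ we have $2\pi(\Delta\rho-\vartheta_2K\Delta\rho)=a_1\Delta\vartheta$, and hence
\begin{equation}
2\pi\int h\,\Delta\rho\,dk=\int a_1h^{\vartheta_2}\Delta\vartheta\,dk .
\label{eq:drho}
\end{equation}
We may take $h$ even, and we apply this identity to $h-\lambda_h$. The function $g=a_1(h-\lambda_h)^{\vartheta_2}$ is even and vanishes at $k=0$. Positivity of the dressing gives $|\lambda_h|\le\sup|h|$, so $\|g\|_3\le C\|h\|_3$. The quotient
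\[
f=\frac{g}{b_1}=\frac{k}{b_1}\int_0^1g'(\tau k)\,d\tau
\]
is therefore regular, with $\|f\|_2\le C\|h\|_3$. By eq.~(\ref{eq:diff}), $b_1\Delta\vartheta=-\frac12\Delta\varphi'+\frac12\vartheta_2K'\Delta\varphi$. Integration by parts now yields
\[
\int g\,\Delta\vartheta\,dk=\frac12\int\big[f'-K'(\vartheta_2f)\big]\Delta\varphi\,dk .
\]
The bracket has $\|\cdot\|_1\le C\|h\|_3$, so eq.~(\ref{eq:phi}) proves eq.~(\ref{eq:rho}).

For the pair correlation, the definitions of $a$ and $b$ give $2k-v(k)=2\pi\int K(k-q)\rho(q)[v(k)-v(q)]dq$. We insert this into eq.~(\ref{eq:obs}), exchange $k$ and $q$ in the first term, and use $2\pi v\rho=-\varphi'$. The result is
\begin{equation}
G=\int\rho\,\Lambda\varphi\,dk,\qquad\Lambda(k)=\frac{c^2-k^2}{\pi(c^2+k^2)^2},
\end{equation}
where $\Lambda=(kK)'/c$ acts by convolution. Thus $\Delta G=\int\Delta\rho\,\Lambda\varphi_2\,dk+\int\Delta\varphi\,\Lambda\rho_1\,dk$. We apply eq.~(\ref{eq:rho}) to the first term and eq.~(\ref{eq:phi}) to the second. This gives
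\begin{equation}
|\Delta G-\lambda_h\Delta n|\le C\delta,\qquad h=\Lambda\varphi_2 .
\label{eq:Gsharp}
\end{equation}
Since $\sup|\Lambda\varphi_2|\le2P_2/c^2$, eq.~(\ref{eq:G}) follows.

The entropy is nonlinear in $\vartheta$ and requires pointwise information. Let $\psi\ge0$ be smooth with support in $(0,1)$ and unit integral, and put $\psi_\ell(u)=\psi(u/\ell)/\ell$. Abel's inversion formula gives $\psi_\ell'(u)=\int_0^uw_\ell(t)(u-t)^{-1/2}dt$, where $w_\ell(t)=\pi^{-1}\int_0^t\psi_\ell''(u)(t-u)^{-1/2}du$. The function $w_1$ is bounded and decays as $t^{-5/2}$, so by scaling $\int|w_\ell|\le C\ell^{-3/2}$. As $D'=-\Delta F$,
\[
\int\Delta F(E+u)\psi_\ell(u)\,du=\int_0^\infty w_\ell(t)\,Y(E+t)\,dt .
\]
Under the assumption of (iii), it follows that $|\Delta F(E)|\le2L\ell+C\delta\ell^{-3/2}$ for $E\ge e(U)$. We choose $\ell=\delta^{2/5}$. Eq.~(\ref{eq:phi}) gives $|\Delta\varepsilon|=|K\Delta\varphi|\le C\delta$, and $|\Delta\vartheta|\le|\Delta F(\varepsilon_1)|+L|\Delta\varepsilon|$. This proves the first bound in eq.~(\ref{eq:holder}).

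For the second bound let $p=23/24$, and note that $|\sigma(z)-\sigma(z')|\le C|z-z'|^p$. H\"older's inequality on $|k|>k_0$, together with $\int k^2\vartheta_i\,dk\le\pi P_i$, gives
\[
\int|\Delta\vartheta|^p\,dk\le C_Lk_0\,\delta^{2p/5}+Ck_0^{1-3p}.
\]
For $k_0=\delta^{-2/15}$ both terms are of order $\delta^{1/4}$. The same splitting with $k_0=1$ shows $\int\sigma(\vartheta_1)dk\le C$, and eq.~(\ref{eq:drho}) with $h=K(k-\cdot)$ shows $|\Delta a|\le C\int|\Delta\vartheta|\,dk$. Inserting these bounds into $2\pi\Delta s=\int[\sigma(\vartheta_1)\Delta a+a_2\Delta\sigma]\,dk$ completes the proof of eq.~(\ref{eq:holder}).

Two examples establish the remaining claims of (iii). First, let $F_1$ have Lipschitz constant $L/2$ and stay away from $0$ and $\bar F$ near some $E_1>e(U)$. Put $F_2=F_1+\ell\,\zeta((E-E_1)/\ell)$, where $\zeta\ne0$ is smooth, compactly supported, of zero mean and of slope at most $L/2$. Then $D=O(\ell^2)$ on an interval of length $O(\ell)$ and vanishes elsewhere. Eq.~(\ref{eq:equiv}) gives $\delta=O(\ell^{5/2})$, while $\sup|\Delta\vartheta|$ is of order $\ell$. Second, let $F_1$ have $s_1>0$ and be supported in a bounded interval on which $\bar F=1$. Divide the interval into cells of width $\ell$. Let $F_2$ take only the values $0$ and $1$ and have the same integral as $F_1$ on each cell. Then $|D|\le\ell$, so $\delta=O(\ell)$, whereas $s_2=0$.

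Finally, eq.~(\ref{eq:key}) leads to the reconstruction (iv). Let the true state belong to $\mathcal F$ and have pressure $P$. Let the data satisfy $|P_*-P|\le\delta_*$, and abbreviate $\|\cdot\|=\|\cdot\|_{U_0}$. Given a guess $F_j\in\mathcal F$, we solve eq.~(\ref{eq:gyy}) and form the residual $r_j=P_j-P_*$ and the tolerance $R=2A\delta_*+2A^2\eta\|r_j\|$. For $\tilde F\in\mathcal F$, let $\tilde y$ be the function $y$ of eq.~(\ref{eq:Y}) for the pair $(F_j,\tilde F)$. It is affine in $\tilde F$, because $e(U)$ depends only on $F_j$. We choose any $\tilde F\in\mathcal F$ that satisfies, for all $U$, the linear inequalities
\begin{equation}
\begin{aligned}
\tilde y&\ge\min(r_j/A,Ar_j)-WR,\\
\tilde y&\le\max(r_j/A,Ar_j)+WR,
\end{aligned}
\label{eq:lp}
\end{equation}
and we set $F_{j+1}=F_j+A^{-2}(\tilde F-F_j)\in\mathcal F$.

A solution of eq.~(\ref{eq:lp}) always exists. For the true state, eq.~(\ref{eq:equiv}) gives $\|\tilde y\|\le2A(\|r_j\|+\delta_*)$, and eq.~(\ref{eq:key}) then gives $|\tilde y-r_j/\alpha|\le WR$. Any solution can be written as $\tilde y=\beta r_j+\xi$ with $\beta(U)\in[1/A,A]$ and $\|\xi\|\le R$. For the pair $(F_j,F_{j+1})$ we have $y=A^{-2}\tilde y$, so eq.~(\ref{eq:key}) yields
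\[
\big\|r_{j+1}-(1-A^{-2}\alpha\beta)r_j\big\|\le A^{-2}\big[AR+\eta(A\|r_j\|+R)\big].
\]
The right-hand side is at most $4\delta_*+5A\eta\|r_j\|$. Since $A^{-4}\le A^{-2}\alpha\beta\le1$ and $5A\eta=1/(2A^4)$, we obtain $\|r_{j+1}\|\le(1-1/2A^4)\|r_j\|+4\delta_*$, and hence
\begin{equation}
\|r_j\|\le\Big(1-\frac{1}{2A^4}\Big)^{j}\|r_0\|+8A^4\delta_* .
\end{equation}
This proves (iv).

With the measured density $n_*$ and with $F_j$ in the role of $F_2$, eq.~(\ref{eq:Gsharp}) provides the estimate $G_j+\lambda_h(n_*-n_j)$ for the pair density. Its error is at most $(2P_j/c^2)|n_*-n|+C(\|r_j\|+\delta_*)$. The iteration works in any convex subset of $\mathcal F$ that contains the true state. If that state has Lipschitz constant at most $L$ and we impose this bound on the iterates, (iii) controls the entropy as well.

These results also apply to ordinary thermometry. Take $F_2$ to be a Fermi function. By (i), a stationary gas whose profile equals a YY profile beyond some point is thermal there. By (ii) and (iii), the residual of a YY fit bounds the error made in using the thermal values of $G$ and $s$. Agreement of the kind reported in \cite{Amerongen,Vogler,Salces} can thus be turned into a quantitative test of thermalization.

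In conclusion, a single density profile of a stationary 1D Bose gas determines its rapidity distribution, its entropy per particle $s/n$ and its pair correlation $G/n^2$ at any repulsion. Neither thermal equilibrium, nor a second cloud, nor an expansion is required. The results are exact within Euler-scale hydrodynamics and refer to one tube or to identical tubes. We have not optimized the constants, which depend on the coupling and on the envelope, and we have not applied the iteration to data. The method offers a way to follow slow thermalization, in which the gas passes through a sequence of stationary states, with one profile per time step.

\begin{thebibliography}{99}
\bibitem{norms} We use the following facts for $m\le3$. For $1\le j<m$ one has $\sup|h^{(j)}|\le\int|h^{(j+1)}|$. By the product and chain rules, $\|fh\|_m\le C\|f\|_m\|h\|_m$. Likewise $\|(1+f)^q-1\|_m\le C\|f\|_m$ for $q=-1$ or $1/2$, if $f\ge0$ and $\|f\|_m$ stays bounded. The dilation $h(k)\to h(\tau k)$ with $0<\tau\le1$ does not increase $\|h\|_m$. The convolution of $f$ with $K$, $K'$, $K''$ or $\Lambda$ has norm at most $C\int|f|\,dk$.
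\end{thebibliography}

\end{document}
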